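\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mT}{\mathcal{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\KG}{KG}

\title{An Alon--Frankl--Lov\'asz theorem for triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime power $r$ and every $n\ge 2r$, we show that the $r$-uniform Kneser hypergraph of triangulations of a convex $n$-gon has chromatic number $\max\{2,\lceil n/(r-1)\rceil-2\}$. For all other $r$, this is an upper bound that is off by at most one. A conjecture of Molnar, Pohoata, Zheng and Zhu is therefore false for every $r\ge3$. We also determine exactly how few triangulations suffice to force chromatic number $n-2$ in the graph case.
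\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\calf$ be a finite set system and let $r\ge2$. The \emph{Kneser hypergraph} $\KG^r(\calf)$ has vertex set $\calf$, and its edges are the collections of $r$ pairwise disjoint members of $\calf$. Its chromatic number is the least number of colors with which $\calf$ can be colored so that no edge is monochromatic. For $r=2$ we obtain the Kneser graph $\KG(\calf)$. In 1978, Lov\'asz \cite{Lovasz} settled a conjecture of Kneser by computing the chromatic number of $\KG(\binom{[n]}{k})$, where $[n]=\{1,\dots,n\}$. In 1986, Alon, Frankl and Lov\'asz \cite{AFL} extended this to every uniformity, proving that
\[
\chi\left(\KG^r\left(\binom{[n]}{k}\right)\right)=\ceil{\frac{n-r(k-1)}{r-1}}\qquad(n\ge rk).
\]
Sarkaria \cite{Sarkaria} connected this result with Tverberg's theorem, and Frick \cite{Frick17,Frick20} developed the connection into a general method.

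This paper concerns the family $\mT_n$ of triangulations of a convex polygon with vertices $1,\dots,n$, each triangulation being viewed as a set of $n-3$ diagonals. Using the geometry of the associahedron, Molnar, Pohoata, Zheng and Zhu \cite{MPZZ} proved the analogue of Lov\'asz's theorem:
\begin{equation}\label{eq:MPZZ}
\chi(\KG(\mT_n))=n-2.
\end{equation}
As the analogue of the Alon--Frankl--Lov\'asz theorem, they conjectured that
\begin{equation}\label{eq:conj}
\chi(\KG^r(\mT_n))=\ceil{\frac{n-r}{r-1}}
\end{equation}
whenever $n$ is large in terms of $r$. They observed that the general bound of K\v{r}\'i\v{z} \cite{Kriz} is of no use here. Their $\lfloor n/2\rfloor$ pairwise disjoint triangulations give a lower bound of about half of \eqref{eq:conj}. Later work on $\KG(\mT_n)$ has addressed Hamiltonicity \cite{MPZ} and Kalai's conjecture on the independence number \cite{LT}, but we know of no progress on \eqref{eq:conj}.

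We prove the following extension of \eqref{eq:MPZZ}, which is the case $r=2$.

\begin{thm}\label{thm:main}
If $r\ge 2$ is a prime power and $n\ge2r$, then
\[
\chi(\KG^r(\mT_n))=\max\left\{2,\ceil{\frac{n}{r-1}}-2\right\}.
\]
\end{thm}

For $n<2r$ the hypergraph has no edges, so this settles the problem for all $n$. For the other values of $r$ we come within one of the answer, and often determine it.

\begin{thm}\label{thm:general}
Let $r\ge2$ and $n\ge2r$, and let $q$ be the least prime power with $q\ge r$. Then
\[
\ceil{\frac{n-2(q-r)}{r-1}}-2\;\le\;\chi(\KG^r(\mT_n))\;\le\;\max\left\{2,\ceil{\frac{n}{r-1}}-2\right\}.
\]
The upper bound exceeds the chromatic number by at most one. It is attained if $n\le5(r-1)$, and also if $n$ is congruent to none of $1,2,\dots,2(q-r)$ modulo $r-1$.
\end{thm}

By the prime number theorem, the proportion of exceptional residue classes tends to zero as $r\to\infty$. If $n\not\equiv1\pmod{r-1}$, then the right side of \eqref{eq:conj} equals $\lceil n/(r-1)\rceil-1$, and so the conjecture is false in every uniformity above two.

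\begin{cor}
For every $r\ge3$, formula \eqref{eq:conj} fails for all $n>3(r-1)$ with $n\not\equiv1\pmod{r-1}$.
\end{cor}

Our proofs do not use the associahedron. We show instead that coloring triangulations is equivalent to coloring sets of vertices of the polygon, with disjointness replaced by a crossing condition. In this form the problem admits an explicit coloring that saves a color over \eqref{eq:conj}, and a lower bound from the topological Tverberg theorem.

\subsection*{Stability results}
Schrijver \cite{Schrijver} found a vertex-critical subgraph of $\KG(\binom{[n]}{k})$ with the same chromatic number as the whole graph. In this direction, it was shown in \cite{MPZZ} that \eqref{eq:MPZZ} already holds for a family of $F_{2n-5}=\Theta((2.618\ldots)^n)$ triangulations, where $F_j$ is the $j$th Fibonacci number. That family is not critical in general. We reduce its size to a cubic polynomial, which is exactly best possible.

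\begin{thm}\label{thm:stab}
For every $n\ge4$ there is an explicit family $\mS_n\subseteq\mT_n$ with
\[
|\mS_n|=\binom{n-3}{3}+\frac{n(n-3)}{2}\qquad\text{and}\qquad\chi(\KG(\mS_n))=n-2.
\]
Every family $\mT\subseteq\mT_n$ with $|\mT|<|\mS_n|$ has $\chi(\KG(\mT))\le n-3$; in particular, $\KG(\mS_n)$ is vertex-critical. Moreover, Theorems \ref{thm:main} and \ref{thm:general} remain true with $\mS_n$ in place of $\mT_n$.
\end{thm}

\subsection*{Outline}
Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main} and \ref{thm:general}, and Section \ref{sec:stab} that of Theorem \ref{thm:stab}. Section \ref{sec:final} describes what remains open.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:main}

Throughout, $n\ge4$ and vertices of the polygon are taken modulo $n$. An \emph{arc} is a set of cyclically consecutive vertices.

\subsection{What disjoint ears miss}
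An \emph{ear} of $T\in\mT_n$ is a vertex $v$ with $\{v-1,v+1\}\in T$. Write $E(T)$ for the set of ears of $T$. We will use the following standard fact:
\begin{equation}\label{eq:ear}
\text{there is an ear of $T$ strictly on each side of each diagonal of $T$.}
\end{equation}
Indeed, among the diagonals of $T$ cutting off an arc contained in the given side, one that cuts off the fewest vertices must cut off exactly one. In particular, $E(T)$ contains two nonadjacent vertices.

Disjoint triangulations have disjoint sets of ears. Selecting two ears from each triangulation therefore gives
\[
\chi(\KG^r(\mT_n))\le\chi\left(\KG^r\left(\binom{[n]}2\right)\right)=\ceil{\frac{n-r}{r-1}}\qquad(n\ge 2r),
\]
which is the value in \eqref{eq:conj}. This argument ignores the cyclic order of the ears, and that order turns out to be constrained.

\begin{defn}
Two sets $A,B\subseteq[n]$ \emph{cross} if they are disjoint and there are $a,a'\in A$ and $b,b'\in B$ that occur around the polygon in the order $a,b,a',b'$.
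\end{defn}

Thus two disjoint nonempty sets fail to cross exactly when $[n]$ can be split into two arcs, one containing each set.

\subsection{Triangulations and crossing sets}
The next lemma is a combinatorial relative of the four-vertex theorem; see \cite{Tab} for a related statement about pairs of triangulations.

\begin{lem}\label{lem:ears}
If $T,T'\in\mT_n$ are disjoint, then $E(T)$ and $E(T')$ cross.
\end{lem}

\begin{proof}
The two sets are disjoint. If they do not cross, then after a rotation we have $E(T)\subseteq[1,m]$ and $E(T')\subseteq[m+1,n]$, where intervals consist of integers. Each set contains two nonadjacent vertices, so $m\ge3$ and $n-m\ge3$.

For $j\in[m+1,n-1]$, let $f(j)$ be the third vertex of the triangle of $T$ on the side $\{j,j+1\}$. We claim that $f(j)\in[2,m-1]$. Otherwise all three vertices of this triangle lie on the path $m,m+1,\dots,n,1$. The outer two then form a diagonal of $T$ that cuts off an arc inside $[m+1,n]$, contradicting \eqref{eq:ear}. Furthermore, $f$ is nonincreasing: if $j<j'$ and $f(j)<f(j')$, then the diagonals $\{f(j),j\}$ and $\{f(j'),j'\}$ of $T$ would cross.

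For $i\in[1,m-1]$, let $g(i)$ be the third vertex of the triangle of $T'$ on the side $\{i,i+1\}$. By the same reasoning, $g$ is nonincreasing and takes values in $[m+2,n-1]$.

Hence $g\circ f$ is a nondecreasing map from $[m+1,n-1]$ to itself, and so it has a fixed point $j$. Put $i=f(j)$, so that $j=g(i)$. Then $\{i,j\}$ is a diagonal belonging to both $T$ and $T'$, a contradiction.
\end{proof}

To pass back from sets to triangulations, call $B\subseteq[n]$ \emph{stable} if it contains no two cyclically consecutive vertices. Let $\mB_n$ consist of all stable pairs, together with all stable triples that do not contain $n$. For $B\in\mB_n$ and $a\in B$, let $a^+$ be the next element of $B$ after $a$ in the cyclic order, and set
\[
T_B=\bigl\{\{a,v\} : a\in B,\ v\in\{a+2,a+3,\dots,a^+\}\bigr\}.
\]
In words, we draw the diagonal or triangle spanned by $B$, and triangulate each remaining region by the fan from its first vertex. So $T_B\in\mT_n$. The family in Theorem \ref{thm:stab} is
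\[
\mS_n=\{T_B : B\in\mB_n\}.
\]

\begin{lem}\label{lem:fans}
If $A,B\in\mB_n$ cross, then $T_A$ and $T_B$ are disjoint.
\end{lem}

\begin{proof}
Every diagonal of $T_A$ has an endpoint in $A$, and likewise for $B$. Since $A\cap B=\emptyset$, a common diagonal must be $\{a,b\}$ with $a\in A$ and $b\in B$. As $b\notin A$, this diagonal belongs to the fan of $T_A$ at $a$, and the arc $\{a+1,\dots,b\}$ misses $A$. Symmetrically, the complementary arc $\{b+1,\dots,a\}$ misses $B$. Then $A$ and $B$ do not cross.
\end{proof}

Restricting to stable sets costs nothing. For any $B\subseteq[n]$, the set
\[
B^*=\{b\in B: b+1\notin B\}
\]
is stable, and we have the following.

\begin{lem}\label{lem:star}
If $A$ and $B$ cross, then so do $A^*$ and $B^*$.
\end{lem}

\begin{proof}
Take $a,b,a',b'$ as in the definition of crossing. Move each of them forward to the last vertex of its run of consecutive vertices in its own set. No such run contains a vertex of the other set, so the cyclic order of the four vertices is preserved.
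\end{proof}

\subsection{A coloring from four arcs}
One color can always absorb the triangulations with an ear among $r-1$ given vertices. Lemma \ref{lem:ears} allows the last two colors to handle twice as many vertices as this.

\begin{prop}\label{prop:upper}
If $k\ge2$ and $n\le(k+2)(r-1)$, then $\chi(\KG^r(\mT_n))\le k$.
\end{prop}

\begin{proof}
Split $[n]$ into consecutive, possibly empty, arcs $Q_1,Q_2,Q_3,Q_4,P_3,\dots,P_k$, each with at most $r-1$ vertices. If $E(T)$ meets some $P_c$, give $T$ one such color $c$. Among $r$ pairwise disjoint triangulations, at least one has no ear in $P_c$. So the colors $3,\dots,k$ contain no edge.

Every remaining $T$ has $E(T)\subseteq Q_1\cup\dots\cup Q_4$. Reading the indices of the $Q_i$ modulo $4$, say that $T$ is \emph{attached} to $i$ if $E(T)$ meets $Q_i$ and, in addition,
\[
E(T)\cap Q_{i+2}\neq\emptyset\qquad\text{or}\qquad E(T)\subseteq Q_i\cup Q_{i+1}.
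\]
Each remaining $T$ is attached to some $i$, because $E(T)$ meets two opposite arcs, or exactly two consecutive arcs, or exactly one arc. Choose such an $i$, and give $T$ the color $c\in\{1,2\}$ with $c\equiv i\pmod2$.

Suppose that $r$ pairwise disjoint triangulations receive the color $c\in\{1,2\}$. One of them, say $T$, has no ear in $Q_c$. It must be attached to $c+2$, and hence $E(T)\subseteq Q_{c+2}\cup Q_{c+3}$. Likewise one of them, say $T'$, has no ear in $Q_{c+2}$, and hence $E(T')\subseteq Q_c\cup Q_{c+1}$. Then $T\ne T'$, and their sets of ears do not cross. This contradicts Lemma \ref{lem:ears}.
\end{proof}

\subsection{Finding monochromatic crossing sets}
Our only topological input is the following theorem, proved for primes by B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS}, and for prime powers by \"Ozaydin \cite{Oz} and Volovikov \cite{Vol}. For a finite set $V$, let
\[
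\Delta_V=\Bigl\{x\in\R_{\ge0}^V:\sum_{v\in V}x_v=1\Bigr\}.
\]

\begin{thm}[Topological Tverberg theorem]\label{thm:tverberg}
Let $q\ge 2$ be a prime power, let $d\ge1$, and suppose that $|V|\ge(d+1)(q-1)+1$. For every continuous map $\Phi\colon\Delta_V\to\R^d$, there are points $x^1,\dots,x^q\in\Delta_V$ with pairwise disjoint supports such that $\Phi(x^1)=\dots=\Phi(x^q)$.
\end{thm}

Two coordinates of our map will be used to force sets to cross. For real numbers $1\le\alpha\le\beta\le n$, say that $B\subseteq[n]$ \emph{surrounds} $(\alpha,\beta)$ if each of the three closed real intervals
\[
[0,\alpha],\qquad[\alpha,\beta],\qquad[\beta,n]
\]
contains an integer congruent modulo $n$ to an element of $B$. Note that the vertex $n$ serves for both the first interval and the last. The pattern is modeled on the colorful Tverberg partitions of Bukh, Loh and Nivasch \cite{BLN}.

\begin{lem}\label{lem:surround}
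Two disjoint sets that surround the same pair $(\alpha,\beta)$ cross.
\end{lem}

\begin{proof}
If the sets do not cross, then some two nonintegral points of the circle $\R/n\mathbb Z$ separate them. Represent these points by $s,s'\in(0,n)$. Each of the three intervals contains a representative of an element of each set, and so it contains $s$ or $s'$ in its interior. This is impossible, since the three interiors are disjoint.
\end{proof}

Call a nonempty set $B\subseteq[n]$ \emph{small} if $|B|\le2$, or if $|B|=3$ and $n\notin B$. Any set $A$ that surrounds $(\alpha,\beta)$ has a small subset that does so too. Indeed, if $n\in A$ we take $n$ and an element in the middle interval, and otherwise we take one element in each interval.

\begin{prop}\label{prop:ramsey}
Let $k\ge1$ and $r\ge2$, let $q\ge r$ be a prime power, and suppose that
\[
n\ge k(r-1)+2(q-1)+1.
\]
Then every $k$-coloring of the small subsets of $[n]$ has $r$ pairwise crossing sets of the same color.
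\end{prop}

\begin{proof}
For each color $c\in[k]$, take a set $Z_c$ of $q-r$ new elements. Let $V$ be the disjoint union of $[n],Z_1,\dots,Z_k$, so that
\[
|V|=n+k(q-r)\ge(k+2)(q-1)+1.
\]
Put $\varepsilon=1/|V|$, and note that every point of $\Delta_V$ has a coordinate that is at least $\varepsilon$. Let $D$ be the closed set of all $x\in\Delta_V$ with $x_i\ge\varepsilon$ for some $i\in[n]$.

\medskip\noindent\textbf{The geometric coordinates.}
For $x\in D$, let $\mu_x$ be the probability measure on $[n]$ with weights proportional to $\max(x_i-\varepsilon/2,0)$. These weights are not all zero, so $\mu_x$ is well defined and continuous in $x$. For $0<u\le1$, let $\gamma_x(u)$ be the least $i\in[n]$ with $\mu_x([i])\ge u$, and set
\[
\alpha(x)=2\int_0^{1/2}\gamma_x(u)\,du,\qquad\beta(x)=2\int_{1/2}^1\gamma_x(u)\,du.
\]
Both functions are continuous on $D$, since
\[
\alpha(x)=1+\sum_{i=1}^n\max\bigl(1-2\mu_x([i]),0\bigr),\qquad\alpha(x)+\beta(x)=2\sum_{i=1}^ni\,\mu_x(\{i\}).
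\]
Let $A_x$ be the support of $\mu_x$. The function $\gamma_x$ is nondecreasing with values in $A_x$, so
\[
\min A_x\le\alpha(x)\le\gamma_x(1/2)\le\beta(x)\le\max A_x.
\]
Thus $A_x$ surrounds $(\alpha(x),\beta(x))$. By Tietze's theorem, we may extend $\alpha$ and $\beta$ to continuous real functions on $\Delta_V$.

\medskip\noindent\textbf{The color coordinates.}
For $c\in[k]$, define two subsets of $\Delta_V$:
\begin{itemize}
\item $X_c$ consists of those $x\in D$ for which there is a small set $B$ of color $c$ that surrounds $(\alpha(x),\beta(x))$ and satisfies $x_i\ge\varepsilon/2$ for all $i\in B$;
\item $Y_c$ consists of those $x\in\Delta_V$ with $x_z\ge\varepsilon$ for some $z\in Z_c$.
\end{itemize}
Each is a finite union of closed sets, so $K_c=X_c\cup Y_c$ is closed. The sets $K_c$ cover $\Delta_V$. Indeed, a point outside $D$ lies in some $Y_c$, and for $x\in D$ a small subset of $A_x$ surrounding $(\alpha(x),\beta(x))$ shows that $x$ lies in some $X_c$. Let $h_c(x)$ be the distance from $x$ to $K_c$, with $h_c\equiv1$ if $K_c$ is empty. Then $h_c$ is continuous, its zero set is $K_c$, and $\min_ch_c(x)=0$ for all $x$.

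\medskip\noindent\textbf{The coincidence.}
Apply Theorem \ref{thm:tverberg} to
\[
\Phi=(\alpha,\ \beta,\ h_1-h_k,\ \dots,\ h_{k-1}-h_k)\colon\Delta_V\to\R^{k+1}.
\]
We obtain $x^1,\dots,x^q$ with pairwise disjoint supports and the same image. The vectors $(h_1(x^j),\dots,h_k(x^j))$ differ from one another by constant vectors, and each has least entry $0$, so they are equal. Hence a single set $K_c$ contains all of $x^1,\dots,x^q$.

Since the supports are disjoint, at most $|Z_c|=q-r$ of these points lie in $Y_c$. At least $r$ of them therefore lie in $X_c$. The corresponding small sets have color $c$, lie in pairwise disjoint supports, and surround the same pair. By Lemma \ref{lem:surround}, they cross pairwise.
\end{proof}

\begin{rmk}
Equalizing distance functions is the constraint method of Blagojevi\'c, Frick and Ziegler \cite{BFZ14}. Combining it with geometric coordinates to bound chromatic numbers is Frick's approach \cite{Frick17,Frick20}. Adding dummy vertices and discarding the parts that use them is how Blagojevi\'c, Matschke and Ziegler \cite{BMZ} pass from a prime $r+1$ to $r$ in the colored Tverberg problem. The additional point above is that the colored sets themselves, and not just the supports containing them, are made to cross. This is why $X_c$ depends on the geometric coordinates.
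\end{rmk}

\subsection{Completing the proof}
For one or two colors, there is an elementary argument that is sharp for all $r$.

\begin{lem}\label{lem:few}
We have $\chi(\KG^r(\mS_n))\ge2$ if $n\ge2r$, and $\chi(\KG^r(\mS_n))\ge3$ if $n>4(r-1)$.
\end{lem}

\begin{proof}
A pair that crosses another pair is stable, so Lemma \ref{lem:fans} turns any $r$ pairwise crossing pairs into an edge of $\KG^r(\mS_n)$. For the first claim, take the pairs $\{i,i+r\}$ with $i\in[r]$.

For the second, put $t=r-1$ and consider the polygon on the vertices $1,\dots,4t+1$. Its longest diagonals $\{i,i+2t\}$, taken modulo $4t+1$, form a cycle of length $4t+1$. Any two of them without a common endpoint cross, since each has at most $2t$ vertices strictly on either side. In a $2$-coloring, some $2t+1$ of these diagonals have the same color. They form a disjoint union of paths, and so $t+1=r$ of them are pairwise disjoint.
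\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
We prove the upper bound for $\mT_n$ and all lower bounds for $\mS_n$, so that the results hold for both families. The upper bound is Proposition \ref{prop:upper}.

Consider a proper $k$-coloring of $\KG^r(\mS_n)$. If $B$ is small and $|B^*|\ge2$, then $B^*\in\mB_n$, and we give $B$ the color of $T_{B^*}$. We color the other small sets arbitrarily. By Lemmas \ref{lem:star} and \ref{lem:fans}, no $r$ pairwise crossing small sets have the same color. Proposition \ref{prop:ramsey} now yields $n\le k(r-1)+2(q-1)$, that is,
\[
k\ge\frac{n-2(q-r)}{r-1}-2.
\]
This is the lower bound in Theorem \ref{thm:general}. We also have $k\ge2$ by Lemma \ref{lem:few}, and so the case $q=r$ gives Theorem \ref{thm:main}.

Next we check that $2(q-r)\le r-1$. For $r\ge25$, Nagura's theorem \cite{Nagura} provides a prime between $r$ and $6r/5$, which suffices. For $10\le r\le24$ we have $q-r\le3$. The only smaller $r$ that is not a prime power is $6$, for which $q=7$. Together with $k\ge 2$, this shows that the upper bound is off by at most one.

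Finally, $\lceil(n-2(q-r))/(r-1)\rceil=\lceil n/(r-1)\rceil$ unless $n$ is congruent to one of $1,\dots,2(q-r)$ modulo $r-1$. In the range $2r\le n\le5(r-1)$, the upper bound is attained by Lemma \ref{lem:few}.
\end{proof}

\section{Stability Results}\label{sec:stab}

\subsection{Sets of ears that must occur}
Call two triples \emph{interlaced} if they are disjoint and their six elements alternate around the polygon. The next lemma shows that a family of chromatic number $n-2$ is tightly constrained on every four and every six vertices.

\begin{lem}\label{lem:forced}
Suppose that $\mT\subseteq\mT_n$ has $\chi(\KG(\mT))=n-2$, and let $\mE=\{E(T):T\in\mT\}$. Then $\mE$ contains every stable pair, and at least one of any two interlaced triples.
\end{lem}

\begin{proof}
For $R\subseteq[n]$, let $\mT[R]=\{T\in\mT:E(T)\subseteq R\}$. We can properly color $\mT\setminus\mT[R]$ with $n-|R|$ colors by assigning to each triangulation one of its ears outside $R$. Therefore
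\begin{equation}\label{eq:local}
\chi(\KG(\mT[R]))\ge|R|-2.
\end{equation}

Given a stable pair, form $R$ by adding one vertex on each side of it. By \eqref{eq:local}, $\mT[R]$ contains two disjoint triangulations. Their sets of ears cross by Lemma \ref{lem:ears}, so they are the two diagonals of the quadrilateral $R$. One of these is the given pair.

Now let $R$ be the union of two interlaced triples, and suppose that neither triple is in $\mE$. Regard $R$ as a hexagon with vertices relabeled $1,\dots,6$, and perform the operation $B\mapsto B^*$ within this hexagon. The only subsets $B$ with $|B^*|\ge3$ are the two alternating triples, so $|E(T)^*|\le2$ for all $T\in\mT[R]$. By Lemmas \ref{lem:ears} and \ref{lem:star}, if $T,T'\in\mT[R]$ are disjoint, then $E(T)^*$ and $E(T')^*$ are crossing diagonals of the hexagon. But the nine diagonals split into three noncrossing classes:
\[
\{13,36,46\},\qquad\{24,14,15\},\qquad\{35,25,26\}.
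\]
Coloring each nonisolated $T$ by the class of $E(T)^*$ gives $\chi(\KG(\mT[R]))\le3$, contradicting \eqref{eq:local}.
\end{proof}

\subsection{Families without interlaced triples}
Such families were studied by Oppermann and Thomas \cite{OT}, who used them to describe triangulations of four-dimensional cyclic polytopes. The following bound and the contraction argument behind it come from their work. We include a proof of the case we need.

\begin{lem}\label{lem:OT}
If $n\ge4$ and $\mN$ is a family of stable triples in $[n]$, no two of which are interlaced, then $|\mN|\le\binom{n-4}{2}$.
\end{lem}

\begin{proof}
We use induction on $n$. There are no stable triples for $n\le5$, so let $n\ge6$. Replace $n$ by $n-1$ in every member of $\mN$. This produces triples in the $(n-1)$-gon, no two of which are interlaced. At most $\binom{n-5}{2}$ distinct stable triples arise in this way.

We must also count the coincidences among the images, and the images that are not stable. These correspond to the pairs $a<b$ in $[n-2]$ of the following three types:
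\begin{enumerate}
\item[(i)] both $\{a,b,n-1\}$ and $\{a,b,n\}$ are in $\mN$, in which case $a>1$ and $b<n-2$;
\item[(ii)] $a=1$ and $\{a,b,n-1\}\in\mN$, in which case $b<n-2$;
\item[(iii)] $b=n-2$ and $\{a,b,n\}\in\mN$, in which case $a>1$.
\end{enumerate}
The types are mutually exclusive, and each pair accounts for exactly one lost triple. All these pairs are diagonals of the polygon on $[n-2]$.

Suppose that two of them cross, say $a<a'<b<b'$. Since $b<n-2$, we have $\{a,b,n-1\}\in\mN$. Since $a'>1$, we have $\{a',b',n\}\in\mN$. These two triples are interlaced, a contradiction. So there are at most $n-5$ such pairs, and
\[
|\mN|\le\binom{n-5}{2}+(n-5)=\binom{n-4}{2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
\begin{proof}
We showed in Section \ref{sec:main} that Theorems \ref{thm:main} and \ref{thm:general} hold for $\mS_n$. Taking $r=2$ gives $\chi(\KG(\mS_n))=\chi(\KG(\mT_n))=n-2$.

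There are $n(n-3)/2$ stable pairs, $\binom{n-3}{3}$ stable triples avoiding $n$, and $\binom{n-4}{2}$ stable triples containing $n$. In particular,
\[
|\mS_n|\le|\mB_n|=\binom{n-3}{3}+\frac{n(n-3)}2.
\]
Conversely, suppose that $\chi(\KG(\mT))=n-2$, and let $\mE$ be as in Lemma \ref{lem:forced}. By that lemma and Lemma \ref{lem:OT}, the family $\mE$ contains all stable pairs and all but at most $\binom{n-4}{2}$ stable triples. Hence $|\mT|\ge|\mE|\ge|\mB_n|$. This proves minimality, and the case $\mT=\mS_n$ shows that $|\mS_n|=|\mB_n|$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:final}

\subsection{Beyond prime powers}
When $r$ is not a prime power, we have not determined the chromatic number for every $n$. Two consecutive values remain possible if $n>5(r-1)$ and $n$ lies in one of the $2(q-r)$ exceptional residue classes. For $r=6$, these are the $n\ge26$ congruent to $1$ or $2$ modulo $5$. The first question is whether $\chi(\KG^6(\mT_{26}))$ equals $3$ or $4$. We expect the coloring of Proposition \ref{prop:upper} to be optimal in all cases.

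\begin{conj}
Theorem \ref{thm:main} holds for every integer $r\ge2$.
\end{conj}

Theorem \ref{thm:tverberg} is false in general without the prime power hypothesis; see \cite{BFZ19}. Alon, Frankl and Lov\'asz reach a composite $r=r_1r_2$ by finding $r_2$ disjoint large sets, each containing $r_1$ disjoint sets of one common color. That reduction does not directly apply here, because sets found inside different large sets need not cross.

\subsection{Critical subgraphs}
Lemma \ref{lem:forced} gives a necessary condition for a family to have chromatic number $n-2$, and it would be interesting to know whether the condition is also sufficient for the triangulations $T_B$. Precisely, let $\mB$ consist of all stable pairs and of stable triples including at least one of any two interlaced triples. Must the graph on $\mB$ in which crossing sets are adjacent have chromatic number $n-2$? Proposition \ref{prop:ramsey} and Lemma \ref{lem:star} show that it does when the omitted triples are those through a fixed vertex. By \cite{OT}, a positive answer would associate a smallest critical subgraph of $\KG(\mT_n)$ with every triangulation of the four-dimensional cyclic polytope on $n$ vertices.

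\end{document}
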